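\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\dd{{\rm d}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf A note on the complex limiting velocity\\[3pt] of holographic mesons}

\vspace{14pt}
\textbf{Abstract}
\end{center}

{\small\noindent
We determine the large-momentum dispersion relation of transverse vector mesons in the $D3/D7$ system at finite temperature and small baryon density $n_B$. We prove that the quasinormal frequency of each meson satisfies $\dd\omega/\dd q\to v_c$, where $v_c$ is the worldvolume speed of light at a complex critical point. It differs from the zero-density limiting velocity by an explicit complex multiple of $\sqrt{n_B}$, so the width grows linearly with momentum. A single ordinary differential equation describes the whole crossover from the narrow mesons to this regime. We also show that, at any density, no real radius can play the role of the critical point.}

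\section{Introduction and results}

Mesons moving through a strongly coupled plasma can be described holographically by fluctuations of probe $D7$-branes in the background of black $D3$-branes \cite{KK}. At zero baryon density and low temperature the probes close off at a radius $R_0$ outside the horizon (a Minkowski embedding), and the mesons are stable. At large momentum $q$ their velocity tends to the local speed of light at the tip of the brane \cite{MMT,Ejaz},
\begin{equation}
v_0=\frac{R_0^4-1}{R_0^4+1}\,.
\end{equation}

A baryon density $n_B$ pulls a spike from the tip down to the horizon \cite{Kob}, and the mesons become quasinormal modes (QNMs). Myers and Sinha \cite{MS} argued qualitatively that their velocity should return to $1$ at very large $q$. An approach to the light cone has been seen numerically in the longitudinal channel \cite{Kam} and at zero temperature \cite{Ammon}. Shock and Tarr\'\i o \cite{ST} followed the lowest transverse mode numerically and found no such return. From a step model of the potential \cite{PPZ} they argued that $\omega\approx\sqrt{V_1(\rho_{eff})}\,q$, where $V_1$ is the squared speed of light on the brane and $\rho_{eff}$ is a real radius. They left open the determination of $\rho_{eff}$ as a function of mass and density.

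Here we solve this problem at small density, and find that $\rho_{eff}$ is complex. We set $\pi T=1$. The first result needs no assumption on the density.

\medskip\noindent\textbf{Result I.} \emph{On any black hole embedding, $V_1$ increases strictly from the horizon to the boundary. For each compact $I\subset(0,1)$ there is $c>0$ such that, for large $q$, every QNM with $\re\omega/q\in I$ has $|\im\omega|\ge cq$.}

\medskip
The step model therefore cannot give the true asymptotics. To state what replaces it, fix the quark mass $m$ to be that of a Minkowski embedding with $\dd m/\dd R_0\neq0$, and consider the black hole embeddings that approach it as $n_B\to0$. Define
\begin{equation}\label{par}
b=\sqrt{\frac{1-v_0^2}{1+v_0^2}}\,,\quad
\Omega=(1-v_0^2)^{\frac14}(1+v_0^2)^{\frac12},\quad
\Lambda=\frac q2\sqrt{\frac{n_B}{v_0}}\,(1-v_0^2)^{\frac78}(1+v_0^2)^{\frac14}.
\end{equation}
The crossover is governed by the \emph{neck equation}
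\begin{equation}\label{neck}
\psi''(w)=\Lambda^2\Big(1-\frac{\zeta}{w}-\frac{2b}{w^2}-\frac1{w^4}\Big)\psi(w)\,,
\end{equation}
with $\psi\sim we^{i\Lambda/w}$ at $w\to0$ and $\psi$ decaying at $w\to+\infty$.

\medskip\noindent\textbf{Result II.} \emph{The eigenvalues $\zeta$ of \eqref{neck} are simple for all $\Lambda>0$. They form analytic branches $\zeta_n(\Lambda)$, $n=0,1,\dots$, with}
\begin{equation}\label{ends}
\lim_{\Lambda\to0}\Lambda\zeta_n=2(n+1)\,,\qquad
\lim_{\Lambda\to\infty}\zeta_n=\zeta_c=\frac{4}{3\sqrt6}\Big[(\sqrt3-b)^{\frac32}-i(\sqrt3+b)^{\frac32}\Big].
\end{equation}
\emph{For each $n$ and $\Lambda_0>0$, and all small enough $n_B$, the brane has an analytic branch of QNMs defined for all $\Lambda\ge\Lambda_0$, with}
\begin{equation}\label{disp}
\omega_n(q)=v_0q+\Omega\Lambda\,\big[\zeta_n(\Lambda)+o(1)\big]\,.
\end{equation}
\emph{The error tends to zero as $n_B\to0$, uniformly in $\Lambda\geq\Lambda_0$.}

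\medskip
At small $\Lambda$ this reduces to $v_0q+2(n+1)\Omega$, which is the oscillator spectrum of stable mesons localized at the tip (compare \cite{Ejaz}). Thus $\omega_n$ is the continuation of the $n$-th meson.

\medskip\noindent\textbf{Result III.} \emph{At fixed small $n_B$ and $q\to\infty$, these branches satisfy}
\begin{equation}\label{asym}
\omega_n=v_cq+\Big(n+\frac12\Big)\sqrt{\frac{\partial_x^2V_1}{2V_1}}\;\bigg|_{\rho_c}+o(1)\,,\qquad \frac{\dd\omega_n}{\dd q}\to v_c=\sqrt{V_1(\rho_c)}\,.
\end{equation}
\emph{Here $x$ is the tortoise coordinate and $\rho_c$ is the complex critical point of $V_1$ located in \eqref{rhoc}. Explicitly,}
\begin{equation}\label{main}
\boxed{\;v_c=v_0+\sqrt{\frac{2n_B}{27v_0}}\,(1-v_0^2)^{\frac98}(1+v_0^2)^{\frac34}\Big[(\sqrt3-b)^{\frac32}-i(\sqrt3+b)^{\frac32}\Big]+O(n_B\ln n_B)\;}
\end{equation}

The limiting group velocity $\re v_c$ is independent of $n$. It is subluminal, as claimed in \cite{ST}, but exceeds $v_0$ by a term of order $\sqrt{n_B}$.

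Several ideas are borrowed. Festuccia and Liu \cite{FL} showed by WKB methods that lines of QNMs can start at complex critical values of a potential, with the spacing that appears in \eqref{asym}. What we add is the existence and location of the relevant critical point on the $D7$-brane, and a proof that the mesons flow to it. The $w^{-4}$ term in \eqref{neck} is the familiar potential of a BIon spike \cite{CM,LPT}. The combination of a Wronskian identity with a Hadamard product in section \ref{sec:spec} is a technique from the ODE/IM correspondence \cite{DDT}.

\section{Setup}

With unit $AdS$ radius the background is
\begin{equation}
\dd s^2=\frac{\rho^2}{2}\Big(-\frac{f^2}{\tilde f}\dd t^2+\tilde f\,\dd{\bf x}^2\Big)+\frac{\dd r^2+r^2\dd\Omega_3^2+\dd R^2+R^2\dd\varphi^2}{\rho^2}\,,
\end{equation}
where $r=\rho\sin\theta$, $R=\rho\cos\theta$, $f=1-\rho^{-4}$ and $\tilde f=1+\rho^{-4}$. We normalize $n_B$ as the $\tilde d$ of \cite{MS} and write
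\[
D=\sqrt8\,n_B\,,\quad A=f\tilde f\,,\quad B=f/\sqrt{\tilde f}\,,\quad v=f/\tilde f\,,\quad \alpha=\frac{\dd A^2}{\dd\rho^2}\,,\quad\beta=\frac{\dd B^2}{\dd\rho^2}\,.
\]
Both $\alpha$ and $\beta$ are positive for $\rho>1$.

After eliminating $A_t$ from the DBI action by a Legendre transform, the embedding extremizes $\int N\sqrt{\dd r^2+\dd R^2}$ with $N^2=A^2r^6+B^2D^2$. In a suitable parameter $\tau$,
\begin{equation}\label{emb}
\dot r=k\,,\quad \dot R=p\,,\quad \dot k=3A^2r^5+rM\,,\quad \dot p=RM\,,\quad k^2+p^2=N^2\,,
\end{equation}
where $M=\alpha r^6+\beta D^2$. A black hole embedding leaves $\rho=1$ regularly at $\tau=-\infty$, with $k=p=0$ and $0<\theta\le\pi/2$. The mass is $m=R(r=\infty)$.

The transverse vector equation, (3.11) of \cite{MS}, can be written as
\begin{equation}\label{xeq}
\partial_x(H\partial_xE)=H\,(q^2V_1-\omega^2)E\,,\qquad V_1=v^2\Delta\,,\qquad \Delta=\frac{r^6\tilde f^3}{r^6\tilde f^3+D^2}\,.
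\end{equation}
Here $H=\sqrt{r^6\tilde f^3+D^2}/(\rho^2\tilde f)$ and $\dd x=\sqrt2\,\tilde fH\,\dd\tau$. The horizon is at $x=-\infty$ and the boundary at $x=0$. An equivalent form, which is regular at the complex poles of $\Delta$, is
\begin{equation}\label{taueq}
\partial_\tau\big(\tilde f^{-1}\partial_\tau E\big)=\frac{2\tilde f^2r^6}{\rho^4}\Big[q^2v^2-\omega^2\Big(1+\frac{D^2}{r^6\tilde f^3}\Big)\Big]E\,.
\end{equation}
Near the horizon $H$ and $V_1$ are analytic in $e^{2x}$, and the ingoing solution is $e^{-i\omega x}$ times an analytic function of $e^{2x}$. The normalizable solution vanishes as $x^2$ at the boundary. The QNMs are the zeros of the Wronskian of these two solutions.

\section{Analysis}

\subsection{No real effective radius}

We use one estimate throughout. For an equation $(PE')'=P\kappa^2E$ in a variable $s$, put $\dd S=\kappa\,\dd s$ and $Z=P\kappa$. Neither depends on the choice of variable. The reflection amplitude
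\[
{\cal R}=\frac{E-\dd E/\dd S}{E+\dd E/\dd S}
\]
obeys the exact equation $\dd{\cal R}=-2{\cal R}\,\dd S+\frac12(1-{\cal R}^2)\,\dd\ln Z$. Call an oriented complex path \emph{admissible} if $|\dd\ln Z|\le\frac12\re\dd S$ along it. On such a path $\dd|{\cal R}|\le(\frac12-2|{\cal R}|)\,\re\dd S$ whenever $|{\cal R}|\le1$. Hence
\begin{equation}\label{refl}
|{\cal R}|\le1\ \text{initially}\quad\Longrightarrow\quad|{\cal R}|\le\tfrac14+e^{-2\re\int\dd S}\,.
\end{equation}
For the normalizable solution we also have, at any real $x_1$,
\begin{equation}\label{energy}
-H\bar E\,\partial_xE\,\big|_{x_1}=\int_{x_1}^0H\big(|\partial_xE|^2+(q^2V_1-\omega^2)|E|^2\big)\dd x\,.
\end{equation}

We now prove Result I. By \eqref{emb}, $k>0$ and $p\ge0$, so $\rho$ increases. Also $\partial_\tau(Rk-rp)=3A^2r^5R\ge0$, so $\theta$ does not decrease. Therefore $v$ and $r^2\tilde f=(\rho^2+\rho^{-2})\sin^2\theta$ increase, and $\partial_xV_1>0$.

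By compactness it remains to exclude a sequence of QNMs with $q\to\infty$ and $\omega/q\to v_*\in(0,1)$. Let $V_1(x_t)=v_*^2$ and fix $x_1\in(x_t,0)$. For small $\eta>0$ the line $x=x_1-se^{i\eta}$, $s\ge0$, lies in the domain of analyticity of $H$ and $V_1$. On it, uniformly in $s$,
\[
\im\big[(V_1-v_*^2)e^{2i\eta}\big]=-\eta\,\big[s\,\partial_xV_1+2(v_*^2-V_1)\big]_{x_1-s}+O(\eta^2)\,.
\]
This is negative for $x_1-s$ up to and slightly beyond $x_t$. On the rest of the line $(V_1-v_*^2)e^{2i\eta}$ has positive real part. It thus stays away from $(-\infty,0]$, so $\re\dd S\ge cq|\dd x|$, while $|\dd\ln Z|\le C|\dd x|$.

The line, run from the horizon, is therefore admissible for large $q$. The ingoing solution starts with ${\cal R}=0$, so \eqref{refl} gives $\re(\partial_xE/E)>0$ at $x_1$. Equation \eqref{energy} gives the opposite sign for the normalizable solution. This proves Result I.

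\subsection{The embedding at small density}

Let $\bar R$ be the value of $R$ at $r=D^{1/4}$. We let $D\to0$ with $\bar R$ in a compact subset of $(1,\infty)$, on which all constants may depend. Every such $\bar R$ occurs, by continuity in the horizon angle. Indeed $\bar R<1$ if the brane leaves the horizon at $r=D^{1/4}$, and $\bar R\to\infty$ as the angle tends to zero, because $r=0$ solves \eqref{emb}.

\paragraph{The neck.} Put $\epsilon=|r|^2+D/|r|^2$. We claim that there are $\epsilon_0>0$ and $R_0=\bar R+O(\sqrt D)$ such that the embedding is analytic for $|\arg r|\le\pi/4$, $\epsilon\le\epsilon_0$, where
\begin{equation}\label{neckemb}
\begin{gathered}
k=A_0r^3\big(1+O(\epsilon)\big)\,,\qquad p=DB+\tfrac14A_0'r^4\big(1+O(\epsilon)\big)\,,\\
R=R_0+\frac{r^2}{R_0(R_0^8-1)}-\frac{\delta}{2r^2}+O(\epsilon^2)\,.
\end{gathered}
\end{equation}
Here a subscript $0$ means evaluation at $\rho=R_0$, $A'=\dd A/\dd\rho$, and $\delta=DB_0/A_0=n_B(1+v_0)^{3/2}$.

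Take $r$ real first, and let $r_1$ be the point where $\rho=(1+\bar R)/2$. For $r\ge r_1$ we have $k^2\ge c(r^6-r_1^6)$ and $p\le N\le r^3+D$. Thus
\[
\tfrac12(\bar R-1)\le\int_{r_1}^{D^{1/4}}\frac pk\,\dd r\le C\big(D^{1/4}+D/r_1^2\big)\,,
\]
which forces $r_1=O(\sqrt D)$. Choose $r_2=C\sqrt D\ge2r_1$. For $r\ge r_2$ we have $k\ge cr^3$, so $\dd p/\dd r=O(r^3+D^2/r^3)$. It follows that $p=O(D+r^4)$ and $R=\bar R+O(\epsilon)$.

Integrating $\dd k^2/\dd r=6A^2r^5+2rM$ gives $k(r_2)^2=O(D^3)$ and then the formula for $k$. The quantity $j=p-DB=(A^2r^6-k^2)/(p+DB)$ is $O(D^2)$ at $r_2$ and satisfies
\[
\frac{\dd j}{\dd r}=\frac{\alpha Rr^6}{k}-\frac{\beta D}{B}\Big(r+\frac{Rj}{k}\Big).
\]
The coefficient of $j$ is $O(D/r^3)$ and has bounded integral, so the formula for $p$ follows.

Next, $(R,k/r^3,j/r^4)$ obey first-order equations in $\ln r$ whose right-hand sides are analytic in these unknowns and in $r^2$ and $D/r^2$. When the last two are set to zero, $(\bar R,A(\bar R),A'(\bar R)/4)$ is a fixed point. Gronwall's inequality along the arcs $|r|={\rm const}$ therefore extends the $O(\epsilon)$ estimates to the sector. Integrating $\dd R/\dd r=p/k$ completes \eqref{neckemb}, with $R_0$ as the integration constant.

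\paragraph{The quark mass.} Let $\hat R$ and $\hat p$ be the differences from the Minkowski embedding with tip $R_0$. Between $r=D^{1/4}$ and a small fixed $r_3$, equations \eqref{emb} give
\[
\hat R'=\frac{\hat p}{A_0r^3}+O\Big(\frac{|\hat p|}{r}+r|\hat R|+\frac{D^2}{r^5}\Big),\qquad
\hat p'=O\Big(r^3|\hat R|+r|\hat p|+\frac{D^2}{r^3}\Big).
\]
With initial data from \eqref{neckemb}, these integrate to $\hat p=DB_0+O(Dr^2)$ and $\hat R=-\delta/2r^2+O(D\ln D)$. Beyond $r_3$ the equations are regular in $1/r$, including at $1/r=0$. The two masses thus differ by $O(D\ln D)$. If $\dd m/\dd R_0\ne0$, continuity gives embeddings of exactly the prescribed mass, and our $R_0$ differs from the tip of the equal-mass Minkowski embedding by $O(D\ln D)$. This is the only source of the logarithm in \eqref{main}, and it is within the error of \eqref{disp}.

\paragraph{The spike.} For $|r|\le2D^{2/5}$, \eqref{neckemb} gives $R_0-\rho=(\delta/2r^2)(1+O(\epsilon))$. We can invert this relation on the sector
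\[
\tfrac14\delta D^{-4/5}\le|R_0-\rho|\le\epsilon_1\,,\qquad|\arg(R_0-\rho)|\le2\pi/5\,,
\]
with $\epsilon_1$ small and fixed. There
\begin{equation}\label{spike}
\Delta=O(D^{2/5})\,,\qquad \dd\theta/\dd\rho=O(D^{1/5})\,.
\end{equation}

The same bounds hold in a complex neighbourhood of $[1,R_0-\epsilon_1/2]$ whose width is independent of $D$. On this interval $r=O(\sqrt D)$ and $A^2/\beta$ is bounded, so $\dot k/\dot p=O(\sqrt D)$ and hence $k/p=O(\sqrt D)$. Thus $\Theta=\theta/\sqrt D$ and its derivative with respect to $\sigma=\ln\rho$ are bounded. The Euler--Lagrange equation reads
\[
\Theta''+(1+D\Theta'^2)\,\Theta'/\sigma={\cal F}(\sigma,\Theta,\Theta',D)\,,
\]
with ${\cal F}$ analytic, also at $D=0$. For $\sigma>0$ Cauchy's existence theorem gives a uniform continuation. At $\sigma=0$ we use the Briot--Bouquet theorem \cite{Hille}: an analytic system $\sigma Y'={\cal G}(\sigma,Y)$ with ${\cal G}(0,0)=0$ has a unique analytic solution with $Y(0)=0$, depending analytically on parameters, if no eigenvalue of $\partial_Y{\cal G}(0,0)$ is a positive integer. For $Y=(\Theta-\Theta(0),\Theta')$ the eigenvalues are $0$ and $-1$.

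\paragraph{The critical point.} From \eqref{neckemb}, $\rho=R_0+ar^2-\delta/2r^2+O(\epsilon^2)$. Also $\partial_\rho\ln v^2=16\lambda$ at $R_0$, where
\[
a=\frac{R_0^8+1}{2R_0(R_0^8-1)}\,,\qquad\lambda=\frac{R_0^3}{R_0^8-1}\,.
\]
Set $r^2=\ell^2w$ with $\ell^8=\delta^2/(16\lambda a)$, and define $\zeta$ by
\[
\omega^2=v_0^2q^2(1+u\zeta)\,,\qquad u=\frac{\delta^2}{\ell^6}=\sqrt{n_B}\;v_0^{-\frac32}(1-v_0^2)^{\frac98}(1+v_0^2)^{\frac34}.
\]
The parameters \eqref{par} satisfy $b^2=\lambda/a$, $\Lambda^2=(1-v_0)q^2\ell^2u/4$ and $\Omega\Lambda=v_0qu/2$. For bounded $\zeta$, equation \eqref{taueq} becomes, throughout the neck sector,
\begin{equation}\label{full}
\partial_w(P\partial_wE)=\Lambda^2PQE\,,\quad P=w^2\big(1+O(\epsilon)\big)\,,\quad Q=\frac{W-\zeta}{w}+O(\epsilon)\big(1+|w|^{-4}\big)\,,
\end{equation}
with $W=w-2b/w-1/w^3$. Dropping the errors and putting $\psi=wE$ gives \eqref{neck}. On compact sets of $w$ we have $V_1=v_0^2(1+uW)+O(D)$.

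The critical points of $W$ solve $w^4+2bw^2+3=0$. Since $0<b<1$, none is real. The one in the fourth quadrant is
\[
w_c=3^{1/4}e^{-i\gamma_c}\,,\qquad w_c^2=-b-i\sqrt{3-b^2}\,,\qquad \pi/4<\gamma_c<2\pi/5\,,
\]
and $W(w_c)=\frac43(w_c-b/w_c)=\zeta_c$. By Rouch\'e's theorem $V_1$ has exactly one critical point nearby, at $w_*=w_c+O(\sqrt D)$, that is, at
\begin{equation}\label{rhoc}
\rho_c=R_0+a\ell^2\big(w_c-2b/w_c\big)+O(n_B)\,.
\end{equation}
Its critical value is $v_c^2=v_0^2(1+u\zeta_*)$ with $\zeta_*=\zeta_c+O(\sqrt D)$. Taking the square root gives \eqref{main}. It remains to show that this point controls the mesons.

\subsection{Matching}\label{sec:match}

Let $\zeta$ be bounded, $\Lambda\ge\Lambda_0$ and $D$ small, so that $q\ge c/\sqrt D$. We continue both solutions to the ray through $w_*$. All paths below lie in the regions of analyticity just established.

\paragraph{From the horizon.} Let $\rho_J$ be the point of the ray with $|r|=D^{2/5}$, and let $x_0(\rho)=\int\sqrt{2\tilde f}\,\dd\rho/(\rho^2f)$. Consider the curve $x_0(\rho)=x_0(\rho_J)-se^{i\eta}$, $s\ge0$. For small fixed $\eta$ it stays where \eqref{spike} holds, and it spirals into $\rho=1$. Run it from the horizon. By \eqref{spike} and Cauchy's estimate, $\dd S=-i\omega\,\dd x_0\,(1+o(1))$ and $|\dd\ln Z|\le C|\dd x_0|$. Since $\arg\omega=O(\sqrt D)$, the curve is admissible.

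Continue outwards along the ray up to $|w|=w_-$. By \eqref{full}, $\dd S$ is close to $-i\Lambda\,\dd w/w^2$, which is the same branch, and $|\dd\ln Z|\le C|\dd w/w|$. This piece is admissible if $w_-$ is a small enough constant. By \eqref{refl} the ingoing solution has $|{\cal R}|\le\frac12$ at $|w|=w_-$.

\paragraph{From the boundary.} For $r\ge r_3$, monotonicity gives $V_1\ge v_0^2+c$, so $q^2V_1-\omega^2$ has small argument. By \eqref{energy} the normalizable solution has $|{\cal R}|<1$ at $r_3$, for a path directed inwards. Follow the real axis to $w=2w_+$, and then a straight segment to the point of the ray with $|w|=w_+$. Here $\dd S$ is close to $-\Lambda\,\dd w$ and $|\dd\ln Z|\le C|\dd w/w|$. The path is admissible if $w_+$ is a large enough constant, and $\re\int\dd S\ge cq$. Hence $|{\cal R}|\le\frac12$ at its end.

\paragraph{Bounded $\Lambda$.} Equation \eqref{neck} has unique solutions, entire in $\zeta$, with \cite{Olver}
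\[
\psi_0\sim we^{i\Lambda/w}\quad(w\to0,\ -2\pi<\arg w<\pi)\,,\qquad
\psi_\infty\sim w^{\Lambda\zeta/2}e^{-\Lambda w}\quad(w\to\infty,\ |\arg w|<3\pi/2)\,.
\]
Write $[g,h]=gh'-g'h$. The eigenvalues are the zeros of $F(\zeta)=[\psi_\infty,\psi_0]$.

Let $D\to0$ with $\Lambda$ in a compact set, and normalize the two exact solutions to $1$ at $|w|=w_\mp$. The bounds on ${\cal R}$ make them normal families in $(w,\zeta)$. Any limit of $wE$ solves \eqref{neck}. It inherits $|{\cal R}|\le\frac12$ arbitrarily close to the corresponding end of the ray, since $w_-$ can be taken arbitrarily small and $w_+$ arbitrarily large. All solutions except the recessive one have ${\cal R}\to\infty$ there. So the limits are multiples of $\psi_0$ and $\psi_\infty$, and the Wronskian converges to $F$ times a factor without zeros. By Hurwitz's theorem, \emph{the QNMs converge to the zeros of $F$, with multiplicity}.

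\paragraph{Large $\Lambda$.} On the ray $w=w_c\xi$, $\xi>0$, there is the factorization
\begin{equation}\label{factor}
\frac{W-\zeta_c}{w}\,\dd w^2=(\xi-1)^2g_0(\xi)\,\dd\xi^2\,,\qquad g_0=\frac{w_c^2\,\xi^2-\frac13\bar w_c^2\,(2\xi+1)}{\xi^4}\,.
\end{equation}
The function $g_0$ is a positive combination of $w_c^2$ and $-\bar w_c^2$, both of which lie in the lower half-plane. Its argument therefore stays away from $\pm\pi$.

Now fix a small upper bound on $D$ and let $\Lambda\to\infty$, with $w=w_*\xi$, $\zeta=\zeta_*+\nu/\Lambda$ and $\nu$ bounded. For $w_-\le|w|\le w_+$,
\[
Q\,\dd w^2=\big[(\xi-1)^2g(\xi)+O(1/\Lambda)\big]\dd\xi^2\,,\qquad g=g_0+O(\sqrt D)\,.
\]
For $|\xi-1|\ge K\Lambda^{-1/2}$, moving towards $\xi=1$ from either side, we have $\re\dd S\ge c\Lambda|\xi-1||\dd\xi|$ and $|\dd\ln Z|\le C|\dd\xi|/|\xi-1|$. These pieces are admissible for large $K$, so the bounds on ${\cal R}$ persist along them.

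In the variable $y=\Lambda^{1/2}(\xi-1)$ the equation converges to Weber's equation $E''=(g(1)y^2-h\nu)E$, with $h=w_c+O(\sqrt D)$. The normal-family argument again selects the recessive solutions. Their Wronskian has only simple zeros, at
\begin{equation}\label{tower}
\nu=(2n+1)\mu\,,\qquad\mu=\frac{\sqrt{g(1)}}{h}=\mu_0+O(\sqrt D)\,,\qquad\mu_0=\frac{(1-i)(3-b^2)^{1/4}}{w_c}\,.
\end{equation}
Thus \emph{the QNMs with bounded $\nu$ converge to the points \eqref{tower}, exactly one to each}. The convergence is uniform in $D$, because any sequence of backgrounds has a subsequence on which the coefficients of \eqref{full} converge. The same proof applies to \eqref{neck} itself, with $D=0$.

\subsection{The spectrum of the neck equation}\label{sec:spec}

\paragraph{Small $\Lambda$.} Put $z=\Lambda w$ and $\psi_0=we^{i\Lambda/w}\chi(z)$. On the ray $\arg z=-\pi/4$,
\begin{equation}\label{volt}
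\chi(z)=1+\int_0^z\frac{y^2}{2i\Lambda^2}\Big(e^{2i\Lambda^2(1/y-1/z)}-1\Big)\Big(1-\frac{\Lambda\zeta}{y}-\frac{2b\Lambda^2}{y^2}\Big)\chi(y)\,\dd y\,.
\end{equation}
The kernel multiplying the last bracket is bounded by $\min(|y|,|y|^2/\Lambda^2)$. As $\Lambda\to0$ at bounded $\Lambda\zeta$, the term in $b$ contributes $O(\Lambda^2\ln\Lambda)$, and $\Lambda\psi_0$ tends to the regular solution of $\partial_z^2\psi=(1-\Lambda\zeta/z)\psi$. After rescaling, $\psi_\infty$ tends to the decaying solution. Their Wronskian is proportional to $1/\Gamma(1-\Lambda\zeta/2)$. So the eigenvalues with bounded $\Lambda\zeta$ converge to $2(n+1)$, exactly one to each.

We must now connect these eigenvalues to \eqref{tower}.

\paragraph{A Wronskian identity.} Let $\psi_0^*(w,\zeta)=\overline{\psi_0(\bar w,\bar\zeta)}$ and $F^*(\zeta)=\overline{F(\bar\zeta)}$. Equation \eqref{neck} is invariant under $(w,\zeta)\to(e^{i\pi}w,-\zeta)$. This map sends $\psi_0^*$ to $-\psi_0$, and it sends $\psi_\infty$ to a solution $\hat\psi_\infty\sim e^{-i\pi\Lambda\zeta/2}w^{-\Lambda\zeta/2}e^{\Lambda w}$. Hence
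\[
[\psi_\infty,\psi_0^*]=F^*(\zeta)\,,\quad[\hat\psi_\infty,\psi_0]=F^*(-\zeta)\,,\quad[\psi_0,\psi_0^*]=2i\Lambda\,,\quad[\psi_\infty,\hat\psi_\infty]=2\Lambda e^{-i\pi\Lambda\zeta/2}.
\]
The Pl\"ucker relation among these four solutions gives
\begin{equation}\label{qw}
G(\zeta):=\frac{i}{4\Lambda^2}\,e^{i\pi\Lambda\zeta/2}F^*(\zeta)F^*(-\zeta)=1+F(\zeta)X(\zeta)\,,
\end{equation}
with $X$ entire.

\paragraph{Location of the eigenvalues.} An eigenfunction decays at both ends of every ray $w=se^{-i\gamma}$ with $0<\gamma<\pi/2$. Normalizing $\int|\psi|^2\dd s/s=1$, we find
\[
\zeta e^{-i\gamma}=\int_0^\infty\Big[\frac{|\partial_s\psi|^2}{\Lambda^2}+\Big(e^{-2i\gamma}-\frac{2b}{s^2}-\frac{e^{2i\gamma}}{s^4}\Big)|\psi|^2\Big]\dd s\,.
\]
The imaginary part is negative for every such $\gamma$, so $\re\zeta\ge0\ge\im\zeta$. A real or purely imaginary eigenvalue would make $G$ vanish, contradicting \eqref{qw}. All eigenvalues thus lie in the open fourth quadrant ${\cal Q}$.

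At $\gamma=\pi/4$ the imaginary part gives $\int|\psi|^2s^{-4}\dd s\le|\zeta|$. H\"older's inequality then gives $\int|\psi|^2s^{-2}\dd s\le|\zeta|^{1/3}$. The real part yields $|\im\zeta|\le\re\zeta+2\sqrt2\,b\,|\zeta|^{1/3}$, and therefore
\begin{equation}\label{sector}
|\zeta|\le C(1+\re\zeta)\,,
\end{equation}
with $C$ independent of $\Lambda$.

\paragraph{A monotonicity inequality.} At fixed $\Lambda$, $F$ has order at most $3/2$. Indeed, \eqref{volt} bounds $\psi_0$ and $\psi_0'$ at a fixed point by $Ce^{C|\zeta|}$. The function $w^{\Lambda\zeta/2}e^{-\Lambda w}$ solves \eqref{neck} up to a term $O((1+|\zeta|^2)/w^2)$ in the potential. The corresponding Volterra equation bounds $\psi_\infty$ and $\psi_\infty'$ at $w=C|\zeta|$ by $e^{C|\zeta|\ln|\zeta|}$ for large $|\zeta|$. Integrating back to the fixed point costs at most a factor $e^{C|\zeta|^{3/2}}$.

So $F^*(\zeta)F^*(-\zeta)$ has order less than one in $\zeta^2$. By Hadamard's theorem,
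\[
G(\zeta)=G(0)\,e^{i\pi\Lambda\zeta/2}\prod_j\big(1-\zeta^2/\bar\zeta_j^{\,2}\big)\,,
\]
where $\zeta_j$ runs over the eigenvalues. In particular $G$ has no zeros in ${\cal Q}$, and $\Phi=\ln G$ can be chosen continuously on ${\cal Q}\times\{\Lambda>0\}$.

For $\zeta\in{\cal Q}$, the point $\zeta^2$ lies in the lower half-plane, while each $\bar\zeta_j^{\,2}$ lies in the upper one. Hence $\im(\zeta^2-\bar\zeta_j^{\,2})^{-1}>0$. Integrating along a straight segment in the $\zeta^2$-plane gives
\begin{equation}\label{mono}
\im\frac{\Phi(\zeta)-\Phi(\zeta')}{\zeta^2-\zeta'^2}\ \ge\ \frac{\pi\Lambda}{2}\,\frac{\re(\zeta+\zeta')}{|\zeta+\zeta'|^2}\ >0\,,\qquad\zeta,\zeta'\in{\cal Q}\,.
\end{equation}
By \eqref{qw}, $\Phi\in2\pi i\mathbb Z$ at every eigenvalue. Three consequences follow.
\begin{enumerate}
\item[(a)] Letting $\zeta'\to\zeta$ shows that $G'\ne0$ in ${\cal Q}$. By \eqref{qw} every zero of $F$ is simple. The eigenvalues thus move analytically with $\Lambda$, and $\Phi$ is constant along each branch.
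\item[(b)] For two distinct eigenvalues, $\Phi(\zeta)-\Phi(\zeta')$ is imaginary, so \eqref{mono} forces $\re\zeta^2\ne\re\zeta'^2$. The ordering of the branches by $\re\zeta^2$ never changes.
\item[(c)] If $\zeta$ and $\zeta'$ obey \eqref{sector} and $\re\zeta'$ is bounded away from zero, then $\Lambda|\zeta-\zeta'|\le C|\Phi(\zeta)-\Phi(\zeta')|$.
\end{enumerate}

Taking $\zeta'=1-i$ in (c) shows that no branch escapes to infinity at a finite positive $\Lambda$. Every branch therefore exists for all $\Lambda>0$. Next take for $\zeta'$ the branch with $\Lambda\zeta'\to2$ as $\Lambda\to0$. Then (c) shows that $\Lambda\zeta$ stays bounded on every branch in this limit. Taking instead the branch with $\Lambda(\zeta'-\zeta_c)\to\mu_0$ shows that $\Lambda(\zeta-\zeta_c)$ stays bounded on every branch as $\Lambda\to\infty$.

Continuation in $\Lambda$ is thus a bijection between the levels $2(n+1)$ and the levels $(2n+1)\mu_0$. In both limits $\re\zeta^2$ increases with $n$. At large $\Lambda$ this holds because
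\[
\re(\zeta_c\mu_0)=\tfrac49(3-b^2)^{1/4}\big(3+b^2-b\sqrt{3-b^2}\big)>0\,.
\]
By (b), the bijection preserves $n$. This proves \eqref{ends}, in the sharper form
\begin{equation}\label{sharp}
\zeta_n=\zeta_c+(2n+1)\mu_0/\Lambda+o(1/\Lambda)\qquad(\Lambda\to\infty)\,.
\end{equation}

\subsection{The dispersion relation}

Fix $n$ and $\Lambda_0$. By section \ref{sec:match} there is a $\Lambda_1$ such that, for all $\Lambda\ge\Lambda_1$ and all small $D$, exactly one QNM satisfies $|\nu-(2n+1)\mu|<|\mu_0|/2$. On $[\Lambda_0,\Lambda_1]$ and for small $D$, exactly one QNM lies near the simple eigenvalue $\zeta_n(\Lambda)$. By \eqref{sharp} the two coincide at $\Lambda_1$, if we first choose $\Lambda_1$ large and then $D$ small. They therefore form a single analytic branch.

For $\Lambda\ge\Lambda_1$ this branch differs from $\zeta_n$ by $O(1/\Lambda_1)+O(\sqrt D)$, and $\Lambda_1$ is arbitrary. The convergence to $\zeta_n$ is thus uniform on $[\Lambda_0,\infty)$. Expanding $\omega=v_0q\sqrt{1+u\zeta}$ gives \eqref{disp} and completes Result II.

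At fixed $D$, equation \eqref{tower} gives $\omega_n=v_cq+(2n+1)\,\Omega\mu\,v_0/v_c+o(1)$. This is the oscillator spectrum of \eqref{xeq} about $\rho_c$, written in \eqref{asym} in terms of $x$, and it fixes the branch of the square root there. The large-$\Lambda$ estimates are unchanged for complex $q$ with $|\im q|\le1$, since the extra phase tends to zero. The $o(1)$ term is then analytic in $q$ on a half-strip, and Cauchy's estimate gives $\dd\omega_n/\dd q\to v_c$. This completes Result III.

\medskip
We close with comparisons that are not used in the proofs. At small $\Lambda$ the $w^{-2}$ term of \eqref{neck} shifts the effective angular momentum by $-2b\Lambda^2$, and the $w^{-4}$ term acts as a scattering length $-i\Lambda^2$ in $z$. First-order perturbation theory then gives
\[
\Lambda\zeta_n\simeq2(n+1)-4\Lambda^2\,[\,b+i(n+1)\,]\,.
\]
The width initially grows as $n_Bq^2$, which is the scaling found by Faulkner and Liu \cite{FaL} from worldsheet instantons. Our results show that it crosses over to $\sqrt{n_B}\,q$ at $q\sim n_B^{-1/2}$. The same formula shows that the group velocity first dips below $v_0$, although it ends above it.

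Cases II and III of \cite{MS} have $(v_0,n_B)=(0.651,\,5\times10^{-4})$ and $(0.343,\,10^{-4})$. For these, the leading term of \eqref{main} is $v_c-v_0\approx0.006-0.019i$ and $0.003-0.019i$, and $\Lambda=1$ corresponds to $q\approx110$ and $130$. The slopes $0.649$ and $0.331$ reported in \cite{ST} lie below $v_0$, as in the dip. However, the differences are no larger than about the uncertainties quoted for $v_0$ in \cite{MS}, so these numbers do not test \eqref{main}.

Results II and III concern transverse mesons of fixed $n$ at small density, and we have not determined the density at which they cease to apply. They do not exclude other QNMs, localized near the boundary, with $\omega=q+O(q^{-1/3})$ as in \cite{FL}. Such modes would have the luminal velocity anticipated in \cite{MS}, but they would not be the continuations of the low-lying mesons.

\begin{thebibliography}{99}
\small
\bibitem{KK} A.~Karch and E.~Katz, JHEP {\bf 0206}, 043 (2002) [hep-th/0205236].
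\bibitem{MMT} D.~Mateos, R.~C.~Myers and R.~M.~Thomson, JHEP {\bf 0705}, 067 (2007) [hep-th/0701132].
\bibitem{Ejaz} Q.~J.~Ejaz, T.~Faulkner, H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, JHEP {\bf 0804}, 089 (2008) [arXiv:0712.0590].
\bibitem{Kob} S.~Kobayashi, D.~Mateos, S.~Matsuura, R.~C.~Myers and R.~M.~Thomson, JHEP {\bf 0702}, 016 (2007) [hep-th/0611099].
\bibitem{MS} R.~C.~Myers and A.~Sinha, \emph{The fast life of holographic mesons}, arXiv:0804.2168.
\bibitem{Kam} M.~Kaminski, K.~Landsteiner, J.~Mas, J.~P.~Shock and J.~Tarr\'\i o, arXiv:0911.3610.
\bibitem{Ammon} M.~Ammon et al., \emph{On stability and transport of cold holographic matter}, arXiv:1108.1798.
\bibitem{ST} J.~P.~Shock and J.~Tarr\'\i o, \emph{A note on the velocity of holographic long-lived mesons}, arXiv:0912.2954.
\bibitem{PPZ} A.~Paredes, K.~Peeters and M.~Zamaklar, JHEP {\bf 0805}, 027 (2008) [arXiv:0803.0759].
\bibitem{FL} G.~Festuccia and H.~Liu, \emph{A Bohr--Sommerfeld quantization formula for quasinormal frequencies of AdS black holes}, arXiv:0811.1033.
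\bibitem{CM} C.~G.~Callan and J.~M.~Maldacena, hep-th/9708147.
\bibitem{LPT} S.~Lee, A.~W.~Peet and L.~Thorlacius, hep-th/9710097.
\bibitem{DDT} P.~Dorey, C.~Dunning and R.~Tateo, J.\ Phys.\ A {\bf 34}, 5679 (2001) [hep-th/0103051].
\bibitem{Hille} E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley (1976).
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press (1974), chapter 7.
\bibitem{FaL} T.~Faulkner and H.~Liu, \emph{Meson widths from string worldsheet instantons}, arXiv:0807.0063.
\end{thebibliography}

\end{document}
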